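\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\stabgrCM}{\operatorname{\underline{\mathsf{CM}}}^{\mathbb{Z}}}
\newcommand{\stabHom}{\operatorname{\underline{Hom}}}
\newcommand{\Kb}{\mathsf{K}^{\mathrm{b}}}
\newcommand{\Db}{\mathsf{D}^{\mathrm{b}}}
\newcommand{\tuD}{\mathrm{D}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\fmod}{mod}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\gldim}{gldim}
\DeclareMathOperator{\thick}{\mathsf{thick}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{problem}[lemma]{Problem}
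\numberwithin{equation}{section}

\title[Degree gaps and tilting theory]
{Degree gaps and tilting theory for finite dimensional Iwanaga-Gorenstein algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be a finite dimensional non-negatively graded Iwanaga-Gorenstein algebra.
Kimura, Minamoto and Yamaura proved that every tilting object in the stable category $\stabgrCM A$ has an endomorphism algebra of finite global dimension.
We give a short proof, based on the fact that a graded module splits when there is a long gap in the degrees of its generators.
It uses neither quasi-Veronese algebras, nor asid bimodules, nor dimensions of triangulated categories.

We also give a direct proof of their theorem that a certain module $V$ is a tilting object when $A$ is $1$-Iwanaga-Gorenstein, $\gldim A_0<\infty$ and $g(A)\leq 0$.
As an application, we recover their result on truncated preprojective algebras of trees.
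\end{abstract}

\maketitle

\section{Introduction}

A tilting object translates questions on graded Cohen-Macaulay modules into questions on complexes over a finite dimensional algebra.
Kimura, Minamoto and Yamaura \cite{KMY} studied this translation for finite dimensional graded algebras.
The purpose of this paper is to give simpler proofs of their main theorems, under the same hypotheses.

Let $A=\bigoplus_{i=0}^{\ell}A_i$ be a finite dimensional graded algebra.
It is \emph{$d$-Iwanaga-Gorenstein} ($d$-IG) if it has graded injective dimension at most $d$ as a module over itself on either side.
In this case, the finitely generated graded modules $X$ with $\Ext_A^{>0}(X,A)=0$ are said to be \emph{Cohen-Macaulay} (CM).
Their stable category $\stabgrCM A$ is triangulated \cite{Buchweitz,Happel}.
A tilting object with endomorphism algebra $\Gamma$ identifies it with $\Kb(\proj\Gamma)$, which is the whole of $\Db(\fmod\Gamma)$ exactly when $\gldim\Gamma<\infty$.
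This leads to the two questions treated in \cite{KMY}.

\begin{problem}\label{problem}
Let $A$ be a finite dimensional graded $d$-IG-algebra.
\begin{enumerate}[\rm (1)]
\item Find conditions under which a tilting object exists in $\stabgrCM A$.
\item Decide whether the algebra $\Gamma$ above always has finite global dimension.
\end{enumerate}
\end{problem}

\subsection{Main results}

\subsubsection{Finiteness of the global dimension}

The main theorem settles Problem \ref{problem}(2).

\begin{theorem}[{\cite[Theorem 1.2]{KMY}}]\label{thm-gldim}
Suppose that $A$ is finite dimensional, non-negatively graded and $d$-IG.
Let $T\in\stabgrCM A$ be any tilting object, with endomorphism algebra $\Gamma$.
Then $\gldim\Gamma<\infty$, and $\stabgrCM A$ is triangle equivalent to $\Db(\fmod\Gamma)$.
\end{theorem}

The case $d=0$ is due to Yamaura \cite{Yamaura}.
For general $d$, the only earlier proof known to us is that of \cite{KMY}, which has four steps.
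First, $\gldim A_0<\infty$ by a result of Lu and Zhu \cite{LZ}.
Second, Mori's quasi-Veronese construction \cite{Mori} replaces $A$ by a trivial extension algebra $\Lambda\oplus C$ with $\gldim\Lambda<\infty$.
Third, the theory of asid bimodules of Minamoto and Yamaura \cite{MY1,MY2} gives a dense functor $\Db(\fmod\Lambda)\to\stabgrCM A$.
Finally, Rouquier's results on dimensions of triangulated categories \cite{Rouquier} carry the finiteness from $\Lambda$ to $\Gamma$.

Our proof needs none of these steps.
Take a long piece of a projective resolution over $\Gamma$.
Its cohomology sits at the two ends.
We show that the corresponding CM $A$-module has a long gap in the degrees of its generators, so that it is the direct sum of a lower and an upper part.
This decomposition separates the two ends of the complex, and hence the resolved module has finite projective dimension.
The only results quoted are the equivalences of Keller and Buchweitz, which are also used in \cite{KMY}.

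Truncated resolutions are a standard test for finite global dimension (see e.g.\ \cite{ZH}), and the splitting of a graded module at a gap is a familiar elementary fact.
What we add is Lemma \ref{lem-split}, which links the two.

\subsubsection{The silting object $V$ and the condition $g(A)\leq0$}

We turn to Problem \ref{problem}(1), for a $1$-IG-algebra $A$.
Consider the exact sequence
\begin{equation}\label{eq-VPU}
0\to V\to P\to U\to 0,
\qquad P:=\bigoplus_{i=1}^{\ell}A(i),\quad V:=P_{\geq0},\quad U:=P_{<0}.
\end{equation}
The module $V$ is CM, because $\Ext_A^n(V,A)\cong\Ext_A^{n+1}(U,A)=0$ for $n>0$.
With $J$ the radical of $A$, the invariant introduced in \cite{KMY} is
\[
g(A):=\sup\{\,i\in\ZZ \mid \Ext_A^n(A/J,A)_{-i}\neq0 \text{ for some } n\in\{0,1\}\,\}.
\]

\begin{theorem}[{\cite[Theorems 1.4 and 1.6]{KMY}}]\label{thm-V}
Suppose that $A$ is finite dimensional, non-negatively graded and $1$-IG.
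Then the object $V\in\stabgrCM A$ is
\begin{enumerate}[\rm (1)]
\item presilting;
\item silting, if $\gldim A_0<\infty$;
\item tilting, if $\gldim A_0<\infty$ and $g(A)\leq0$.
\end{enumerate}
\end{theorem}

Yamaura \cite{Yamaura} introduced $U$ and treated the self-injective case.
The silting property was obtained independently by Lu and Zhu \cite{LZ}.
We include proofs of (1) and (2) for completeness, following the ideas of these two papers.
The simplification concerns (3).
In \cite{KMY} it again rests on the quasi-Veronese construction and on \cite{MY2}, whereas here it comes from two short exact sequences.
Related results for infinite dimensional algebras of dimension one can be found in \cite{BIY,IKU}.

\subsection{Application of Theorem \ref{thm-V} to truncated preprojective algebras}

Buan, Iyama, Reiten and Scott \cite{BIRS} attached a finite dimensional $1$-IG-algebra $\Pi(Q)_w$ to a finite acyclic quiver $Q$ and an element $w$ of its Coxeter group $W_Q$.
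Kimura \cite{Kimura1,Kimura2} found tilting objects for special classes of elements $w$.
For trees no restriction on $w$ is needed.

\begin{theorem}[{\cite[Theorem 1.7]{KMY}}]\label{thm-tree}
If the underlying graph of a finite quiver $Q$ is a tree, then $\stabgrCM\Pi(Q)_w$ admits a tilting object for every $w\in W_Q$.
\end{theorem}

Here we keep the strategy of \cite{KMY}, and check that it too can be carried out without asid bimodules.

\smallskip

Section 2 states the two quoted equivalences.
Theorems \ref{thm-gldim} and \ref{thm-V} are proved in Section 3, independently of each other, and Theorem \ref{thm-tree} is proved in Section 4.

\subsection{Conventions}

We work over an arbitrary field $K$ and write $\tuD=\Hom_K(-,K)$.
Modules are finitely generated, and are right modules unless stated otherwise.
The category of graded $A$-modules is $\fmod^{\ZZ}A$.
Its morphism spaces are $\Hom_A(X,Y)_0$, and $\stabHom_A(X,Y)_0$ is the quotient by the maps factoring through projective modules.
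We put $X(n)_i=X_{n+i}$, $X_{\geq n}=\bigoplus_{i\geq n}X_i$ and $X_{<n}=X/X_{\geq n}$.

We write $\fmod^{\geq a}A$, $\fmod^{<a}A$, and so on, for the modules concentrated in the indicated degrees.
Those concentrated in a single given degree form a copy of $\fmod A_0$.
The syzygy $\Omega X$ is the kernel of a graded projective cover.
If $X\in\fmod^{\geq a}A$, this cover belongs to $\add\{A(-i)\mid i\geq a\}$.
Hence
\begin{equation}\label{eq-syz}
X\in\fmod^{\geq a}A\ \Longrightarrow\ \Omega^jX\in\fmod^{\geq a}A\quad\text{for all }j\geq0.
\end{equation}
General background on graded modules is in \cite{GG}.

\section{Preliminaries}

In Sections 2 and 3, $A=\bigoplus_{i=0}^{\ell}A_i$ is a finite dimensional graded $d$-IG-algebra.

\subsection{Tilting objects}

An object $T$ of a triangulated category is \emph{presilting} if $\Hom(T,T[j])=0$ for $j>0$.
It is \emph{silting} if in addition the thick subcategory $\thick T$ generated by it is the whole category.
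A silting object is \emph{tilting} if $\Hom(T,T[j])=0$ for $j<0$ as well.
Since $\stabgrCM A$ is algebraic, Hom-finite and Krull-Schmidt, Keller's theorem takes the following form.

\begin{theorem}[{\cite[Theorem 4.3]{Keller}}]\label{thm-Keller}
For a tilting object $T\in\stabgrCM A$ with endomorphism algebra $\Gamma$, there is a triangle equivalence $F:\stabgrCM A\to\Kb(\proj\Gamma)$ with $F(T)\cong\Gamma$.
\end{theorem}

\subsection{The singularity category}

Put $\Sing^{\ZZ}A:=\Db(\fmod^{\ZZ}A)/\Kb(\proj^{\ZZ}A)$.
In this category short exact sequences give triangles, modules of finite projective dimension vanish, and $\Omega M\cong M[-1]$.

\begin{theorem}[{\cite[Theorem 4.4.1]{Buchweitz}}, graded version]\label{thm-Buchweitz}
Viewing a CM module as a stalk complex defines a triangle equivalence $\stabgrCM A\to\Sing^{\ZZ}A$.
\end{theorem}

We identify these two categories, and write $\Hom(-,-)$ without subscript for their morphism spaces.
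The following consequence is well known.

\begin{lemma}\label{lem-hom}
If $X,M\in\fmod^{\ZZ}A$ and $X$ is CM, then $\Hom(X,M)\cong\stabHom_A(X,M)_0$.
\end{lemma}

\begin{proof}
Neither side changes when $(X,M)$ is replaced by $(\Omega X,\Omega M)$.
For the left side this is clear.
For the right side, the vanishing of $\Ext^1_A(X,-)$ on projective modules gives
$\stabHom_A(X,M)_0\cong\Ext_A^1(X,\Omega M)_0\cong\stabHom_A(\Omega X,\Omega M)_0$.
After $d$ such replacements both modules are CM, and Theorem \ref{thm-Buchweitz} applies.
\end{proof}

\section{Proofs of Theorems \ref{thm-gldim} and \ref{thm-V}}

\subsection{Proof of Theorem \ref{thm-gldim}}

The next lemma says that an object splits at any sufficiently long gap in its cohomology with respect to a generator.

\begin{lemma}\label{lem-split}
Assume that $\thick T=\stabgrCM A$.
Then there is an integer $m\geq0$ with the following property.
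Every $X\in\stabgrCM A$ such that
\begin{equation}\label{eq-gap}
\Hom(X,T[j])=0\quad\text{for }-m\leq j\leq m
\end{equation}
has a decomposition $X\cong X'\oplus X''$ with
\[
\Hom(X',T[j])=0\ \text{ for all }j\leq0,
\qquad
\Hom(X'',T[j])=0\ \text{ for all }j\geq0.
\]
\end{lemma}

\begin{proof}
Choose $a\leq b$ such that the module $T$ is concentrated in degrees $[a,b]$.
Let $W$ be the direct sum of the finitely many graded simple modules lying in degrees $[a-\ell,b]$.
As $W\in\thick T$, it is built from finitely many shifts $T[j]$ by extensions and direct summands.
Take $m$ such that all these $j$ satisfy $|j|\leq m$.

Let $X$ be a CM module satisfying \eqref{eq-gap}.
We may assume that it has no nonzero projective summand.
By the choice of $m$ we have $\Hom(X,W)=0$, so $\stabHom_A(X,W)_0=0$ by Lemma \ref{lem-hom}.
Thus a nonzero map from $X$ to a simple summand $S$ of $W$ would lift to the projective cover of $S$.
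The lift would be surjective and hence split, which is impossible.
Therefore $X/XJ$ vanishes in degrees $[a-\ell,b]$.

It follows that $X=X'+X''$, where $X'$ is generated in degrees $<a-\ell$ and $X''$ is generated in degrees $>b$.
Since $A$ is concentrated in degrees $[0,\ell]$, we have
\[
X'\in\fmod^{<a}A,\qquad X''\in\fmod^{>b}A.
\]
So the sum is direct, and both summands are CM.
For $j\geq0$, \eqref{eq-syz} gives $\Omega^jT\in\fmod^{\geq a}A$ and $\Omega^jX''\in\fmod^{>b}A$.
Hence both
\[
\Hom(X',T[-j])=\stabHom_A(X',\Omega^jT)_0
\quad\text{and}\quad
\Hom(X'',T[j])=\stabHom_A(\Omega^jX'',T)_0
\]
vanish, because in each case the two modules have no degree in common.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-gldim}]
Composing the equivalence $F$ of Theorem \ref{thm-Keller} with $\Hom_\Gamma(-,\Gamma)$, we get a duality
\[
G:\stabgrCM A\to\Kb(\proj\Gamma^{\op})
\quad\text{with}\quad H^j(GX)\cong\Hom(X,T[j]).
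\]
Take $m$ as in Lemma \ref{lem-split}.
Let $N$ be a left $\Gamma$-module with a resolution $\cdots\to P_1\to P_0$ by finitely generated projective modules.
Consider the complex
\[
C=(P_{2m+2}\to\cdots\to P_1\to P_0),
\]
placed in degrees $-m-1,\dots,m+1$.
Then $H^{m+1}(C)=N$, and $H^j(C)=0$ for $|j|\leq m$.
So $C\cong GX$ for an object $X$ satisfying \eqref{eq-gap}.
Lemma \ref{lem-split} yields $C\cong C'\oplus C''$ in $\Kb(\proj\Gamma^{\op})$, where $C'$ is exact in degrees $\leq0$ and $C''$ is exact in degrees $\geq0$.

The only cohomology of $C'$ is therefore $N$, in degree $m+1$.
Thus $N$ is quasi-isomorphic to the bounded complex of projective modules $C'[m+1]$, and has finite projective dimension.
As $\Gamma$ is finite dimensional and $N$ is arbitrary, $\gldim\Gamma=\gldim\Gamma^{\op}<\infty$.
Consequently $F$ is an equivalence onto $\Kb(\proj\Gamma)\simeq\Db(\fmod\Gamma)$.
\end{proof}

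\subsection{Proof of Theorem \ref{thm-V}}

From now on $d=1$.
By \eqref{eq-VPU} and \eqref{eq-syz},
\begin{equation}\label{eq-UV}
U\cong V[1],\qquad U\in\fmod^{<0}A,\qquad \Omega^nV\in\fmod^{\geq0}A\quad(n\geq0).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm-V}]
(1) For $n>0$, Lemma \ref{lem-hom} and \eqref{eq-UV} give
\[
\Hom(V,V[n])\cong\stabHom_A(\Omega^{n-1}V,U)_0=0.
\]

(2) This is essentially the argument of \cite[Lemma 3.5]{Yamaura}; see also \cite[Section 3]{LZ}.
The truncations $M_{\geq i}$ filter any graded module $M$, with factors $M_i$.
So it suffices to show, for each $i\in\ZZ$, that $\thick V=\thick U$ contains all modules concentrated in degree $i$.
We use induction, first on $i=-1,-2,\dots$ and then on $i=0,1,2,\dots$.
Put
\[
M:=A(-i)_{<0}\ \text{ if }i<0,
\qquad
M:=(\tuD A)(-i)\ \text{ if }i\geq0.
\]
In the first case $M$ is a summand of $U$ or is projective.
In the second case it has finite projective dimension, since $A$ is IG.
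Either way $M\in\thick U$.
Every nonzero factor $M_j$ with $j\neq i$ lies in a degree already treated, and hence $M_i\in\thick U$.
Now $M_i$ is $A_0$ or $\tuD(A_0)$, placed in degree $i$.
Since $\gldim A_0<\infty$, every $A_0$-module has a finite resolution by $\add A_0$ and a finite coresolution by $\add\tuD(A_0)$.
This completes the induction.

(3) The inequality $g(A)\leq0$ implies $\Ext^1_A(S,A)_0=0$ for every simple module $S$ of negative degree.
For $i\geq0$, all composition factors of $U(i)$ are of this kind, so
\[
\Ext_A^1(U,A(-i))_0=\Ext^1_A(U(i),A)_0=0.
\]
Let $n>0$, and take the projective cover sequence $0\to\Omega^nV\to P'\to\Omega^{n-1}V\to0$.
By \eqref{eq-UV} we have $P'\in\add\{A(-i)\mid i\geq0\}$, and we obtain an exact sequence
\[
0=\Hom_A(U,\Omega^{n-1}V)_0\to\Ext_A^1(U,\Omega^nV)_0\to\Ext_A^1(U,P')_0=0.
\]
Hence $\Ext_A^1(U,\Omega^nV)_0=0$.
In view of \eqref{eq-VPU}, every graded map $V\to\Omega^nV$ then extends to the projective module $P$.
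Thus $\Hom(V,V[-n])=\stabHom_A(V,\Omega^nV)_0=0$, and $V$ is tilting by (2).
\end{proof}

\subsection{A sufficient condition for $g(A)\leq0$}

The following criterion is the form of \cite[Theorem 3.4(1)]{KMY} that we need in Section 4.
The idea, taken from \cite[Lemma 3.5]{KMY}, is to compare the two terms of an injective resolution in a negative degree.
We apply it to $A$ itself rather than to a trivial extension algebra.

\begin{proposition}\label{prop-g}
Let $A$ be $1$-IG.
If the left $A_0$-module $A_{>0}$ has no nonzero projective direct summand, then $g(A)\leq0$.
\end{proposition}

\begin{proof}
Let $0\to A\to I^0\to I^1\to0$ be a minimal graded injective resolution of $A_A$.
Since $\soc I^0=\soc A$ lies in non-negative degrees, $I^0\in\add\{(\tuD A)(-j)\mid j\geq0\}$.
Suppose that $g(A)>0$.
Then $\soc I^1$ is nonzero in some degree $-i<0$, so $I^1$ has a summand $\tuD(Ae)(i)$ for a primitive idempotent $e\in A_0$.
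As $A_{-i}=0$, the $A_0$-modules $(I^0)_{-i}$ and $(I^1)_{-i}$ are isomorphic.
The former belongs to $\add\{\tuD(A_{i+j})\mid j\geq0\}$, and the latter has $\tuD(A_0e)$ as a summand.
By duality and the Krull-Schmidt theorem, $A_0e$ is a summand of $A_{>0}$, a contradiction.
\end{proof}

\section{Application to truncated preprojective algebras}

Let $Q$ be a finite acyclic quiver.
Paths are composed from left to right, and an arrow $\alpha$ goes from $s(\alpha)$ to $t(\alpha)$.
The double quiver $\overline{Q}$ has an additional reversed arrow $\alpha^*$ for each arrow $\alpha$ of $Q$.
The preprojective algebra
\[
\Pi(Q):=K\overline{Q}\big/\big\langle\textstyle\sum_{\alpha\in Q_1}(\alpha\alpha^*-\alpha^*\alpha)\big\rangle
\]
is graded by $\deg\alpha=0$ and $\deg\alpha^*=1$.
For a vertex $i$, put $I_i:=\Pi(Q)(1-e_i)\Pi(Q)$.
For a reduced expression $w=s_{i_1}\cdots s_{i_r}$ in $W_Q$, put
\[
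I_w:=I_{i_1}\cdots I_{i_r},\qquad \Pi(Q)_w:=\Pi(Q)/I_w.
\]
We quote two standard facts.
\begin{enumerate}[\rm (a)]
\item The ideal $I_w$ depends only on $w$, and $\Pi(Q)_w$ is a finite dimensional $1$-IG-algebra \cite{BIRS}.
\item As a left $KQ$-module, $\Pi(Q)_k\cong\tau^{-k}(KQ)$ for $k\geq 0$, where $\tau$ is the Auslander-Reiten translation \cite{Ringel}.
In particular, $\Pi(Q)_k$ has no nonzero projective summand for $k>0$.
\end{enumerate}

\subsection{Changing the orientation}

In \cite[Proposition 4.4]{KMY} the orientation is changed one sink reflection at a time, using the graded Morita theory of \cite{GG}.
For a forest the resulting equivalence can be written down at once.

\begin{lemma}\label{lem-orient}
If $Q$ and $Q'$ are orientations of the same forest, then $\stabgrCM\Pi(Q)_w$ and $\stabgrCM\Pi(Q')_w$ are triangle equivalent.
\end{lemma}

\begin{proof}
Whenever an arrow $\alpha$ of $Q$ is reversed to an arrow $\alpha'$ of $Q'$, send $\alpha'$ to $\alpha^*$ and $(\alpha')^*$ to $-\alpha$.
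Fix the vertices and the remaining arrows.
This defines an ungraded isomorphism $\Pi(Q')\cong\Pi(Q)$ preserving each $I_i$.
So we may regard $\Pi(Q)_w$ and $\Pi(Q')_w$ as one algebra with two gradings, $\deg$ and $\deg'$.

Since the graph has no cycles, there is a function $h:Q_0\to\ZZ$ such that $h(t(\alpha))-h(s(\alpha))$ is $1$ for the reversed arrows $\alpha$ of $Q$ and $0$ for the others.
Then $\deg'x=\deg x+h(j)-h(i)$ for every path $x$ from $i$ to $j$ in $\overline{Q}$, as one checks on arrows.
Hence moving $M_ke_i$ to degree $k+h(i)$ is an isomorphism between the two categories of graded modules.
It preserves exact sequences and projective objects, and therefore CM modules.
The assertion follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm-tree}}

Steps 1 and 2 below reprove \cite[Lemma 2.1]{AIRT} and the part of \cite[Lemma 3.2]{Kimura1} that we need.

\begin{proof}[Proof of Theorem \ref{thm-tree}]
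We prove the statement for forests.
Fix a reduced expression $w=s_{i_1}\cdots s_{i_r}$.
We may assume $r>0$, since otherwise $\Pi(Q)_w=0$.

(Step 1) If a vertex $i$ does not occur among $i_1,\dots,i_r$, then $e_i$ lies in every $I_{i_k}$, and hence in $I_w$.
Factoring out $e_i$ amounts to deleting $i$ from $Q$, so this deletion does not change $\Pi(Q)_w$.
We may thus assume that every vertex occurs.
Number the vertices $1,\dots,n$ in order of first occurrence.
By Lemma \ref{lem-orient}, we may also assume that $s(\alpha)<t(\alpha)$ for all arrows $\alpha$ of $Q$.

(Step 2) We show that $(I_w)_0=0$.
The ideal $L_k:=(I_k)_0$ of $KQ$ is spanned by paths different from $e_k$.
Such a path ends at a vertex $>k$ whenever it starts at a vertex $\geq k$.
By induction on $k$, the product $L_1\cdots L_k$ is spanned by paths ending at vertices $>k$.
Since $(1,\dots,n)$ is a subsequence of $(i_1,\dots,i_r)$, we get
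\[
(I_w)_0=L_{i_1}\cdots L_{i_r}\subset L_1\cdots L_n=0.
\]

(Step 3) Put $A=\Pi(Q)_w$.
By Step 2, $A_0=KQ$, which has finite global dimension.
For $k>0$, the left $KQ$-module $A_k$ is a quotient of $\Pi(Q)_k$.
A projective summand of $A_k$ would split off from $\Pi(Q)_k$, and so is zero by (b).
Thus $g(A)\leq0$ by (a) and Proposition \ref{prop-g}, and Theorem \ref{thm-V}(3) provides a tilting object.
\end{proof}

\end{document}
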